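# Remote wavepacket narrowing below the Gaussian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-resolved measurement on one photon of a pair narrows the wavepacket of the other. For the Gaussian sources optimized in [arXiv:1711.06131], the heralded width after two fibers of length $L$ and dispersion $2\beta$ is at least $\sqrt{2|\beta|L}$. We prove that an unchirped down-conversion source with a comb filter on the heralding photon goes arbitrarily far below this minimum. It does so at any prescribed number of multiples of $L$ at once, which no Gaussian source can do, even with chirp or dispersion compensation. We then optimize over all unchirped states and find that the smallest heralded width is of exact order $2|\beta|L/W$, where $W$ is the allowed duration of the heralding photon. Finally, we show that power-law narrowing over a whole interval of lengths is impossible for any source.

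## I. Introduction

Fiber-based quantum communication relies on temporal filtering to separate single photons from noise. Chromatic dispersion limits this method, because a broadened photon needs a longer detection window. Spectral entanglement offers a partial remedy, since the detection time of one photon reveals when its partner will arrive [1].

Sedziak, Lasota and Kolenderski demonstrated this remote narrowing with spontaneous parametric down-conversion (SPDC) and optimized the source for two identical fibers [2]. They found the absolute minimum $\sqrt{2|\beta|L}$ of the heralded width. It is reached by spectrally uncorrelated photons, so heralding gives no benefit at their optimum. The optimization was later extended to unequal fibers and detector jitter [3]. Both works assume a real Gaussian spectral wavefunction.

Two standard methods avoid this minimum by changing the spectral phase. Nonlocal dispersion cancellation requires opposite signs of dispersion in the two arms [4,5], and a chirped biphoton can be compressed by a fiber of matched length [6]. Frequency combs provide another tool. Their correlation trains revive through the temporal Talbot effect, as predicted by Torres-Company *et al.* [7] and observed by Lukens *et al.* [8]. Pousset *et al.* recently used this effect for gates on time-frequency grid states [9,10]. A revived train, however, consists of many peaks, so revival alone does not give a small conditional variance. Our way of selecting one peak borrows from the decoding of grid states [11], which is known to overcome Gaussian limits in displacement sensing [12] and error correction [13].

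In this work we drop the Gaussian assumption. We first show that a comb filter removes the minimum of Ref. [2] and also beats all chirped Gaussian sources when several lengths must be served. We then find the optimal scaling of the heralded width over all unchirped states. Lastly, we bound the fraction of lengths at which any source can give strong narrowing. All results are analytical.

## II. Wavepacket narrowing with a spectral comb

Let each photon travel through $n$ spans of fiber. One span in arm $j$ has dispersion $D_j=2\beta_jL_j$. We assume that $D_1$ and $D_2$ have the same sign and take them positive, since conjugating the wavefunction reverses both signs. The links of Ref. [2] have $D_1=D_2=2|\beta|L$. A normalized spectral wavefunction $\phi$ gives the temporal amplitude

$$
\psi_n(t_1,t_2)=\frac1{2\pi}\int d\nu_1d\nu_2\,\phi(\nu_1,\nu_2)\exp\Big[i\sum_j\Big(\tfrac12nD_j\nu_j^2-\nu_jt_j\Big)\Big],
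\tag{1}
$$

with times referenced to the pump pulse. Equivalently, $|\psi_n|^2$ is the joint distribution in the state $\phi$ of the observables

$$
T_j^{(n)}=\hat t_j+nD_j\nu_j,\qquad \hat t_j=-i\partial_{\nu_j},\qquad [T_j^{(n)},T_j^{(m)}]=i(n-m)D_j .
\tag{2}
$$

All states below have finite second moments in time and frequency.

We denote the standard deviations of the arrival times by $\tau_1$ and $\tau_2$. The heralded width is defined by

$$
\tau_{1h}^2=\big\langle \mathrm{Var}(t_1|t_2)\big\rangle=\min_f\big\langle[t_1-f(t_2)]^2\big\rangle .
\tag{3}
$$

Here $f(t_2)$ is the predicted arrival time of photon 1, and the average includes every heralding event. For Gaussian states this is the quantity $\tau_{1h}(0)$ of Ref. [2].

We call a source *unchirped* if $\phi$ is real. In that case $|\psi_{-n}(t_1,t_2)|=|\psi_n(-t_1,-t_2)|$, so all widths at $n$ and $-n$ coincide.

Let us first establish the benchmark. Suppose that $\phi$ is the exponential of a complex quadratic polynomial, which covers chirped pumps and fixed compensators in either arm. The best predictor is then affine, with some slope $\lambda_n$. Hence $\tau_{1h}^{(n)}$ is the standard deviation of $T_1^{(n)}-\lambda_nT_2^{(n)}$, and the uncertainty relation gives

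$$
\tau_{1h}^{(n)}\tau_{1h}^{(m)}\ge\tfrac12|n-m|\,|D_1+\lambda_n\lambda_mD_2| .
\tag{4}
$$

For an unchirped source $\lambda_{-1}=\lambda_1$, so $\tau_{1h}^{(1)}\ge\sqrt{D_1}$. This recovers the minimum of Ref. [2], for unequal arms as well.

A chirp can evade this bound at one length, but not at three. Among any three real slopes, two have a nonnegative product. Applying Eq. (4) to the spans $0$, $\lfloor N/2\rfloor$ and $N$, we find that every Gaussian source obeys

$$
\max_{0\le n\le N}\tau_{1h}^{(n)}\ge\sqrt{\lfloor N/2\rfloor D_1/2}.
\tag{5}
$$

We now introduce a source that violates both limits:

$$
\phi\propto\exp\Big[-\frac{(\nu_1-\theta\nu_2)^2}{\sigma^2}-\frac{(\nu_1+\nu_2)^2\tau_p^2}{4}\Big]H(\nu_2).
\tag{6}
$$

For $\theta=1$ and $H=1$ this is the source of Ref. [2], with phase-matching width $\sigma$ and pump duration $\tau_p$. We take $\theta>0$ small, which corresponds to a crystal close to asymmetric group velocity matching [14]. We fix a time $\delta>0$ and set

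$$
b=\sqrt{\frac{4\pi}{\theta^2D_1+D_2}},\qquad a=\theta b,\qquad \tau_p=\frac{2\delta\theta}{1+\theta}.
\tag{7}
$$

The filter $H$ is any nonzero smooth function with $0\le H\le1$ and period $b$ that vanishes farther than $\theta^2b$ from the multiples of $b$. The wavefunction is thus nonnegative.

The purpose of Eq. (7) is the identity $a^2D_1+b^2D_2=4\pi$. On the $k$-th comb line the frequencies are close to $(ka,kb)$, and photon 2 acquires the phase

$$
\tfrac12nD_2b^2k^2=-\tfrac12nD_1a^2k^2\pmod{2\pi}.
\tag{8}
$$

This is opposite to the phase of photon 1. Sampled on the comb, the second fiber therefore acts as if its dispersion had the reverse sign.

To turn this observation into a bound, we use the predictor $f(t_2)=-\sin(bt_2)/a$. The inequalities $|x-\sin x|\le|x|^3/6$ and $|\sin x+\sin x'|\le|e^{i(x+x')}-1|$ yield

$$
\tau_{1h}\le\frac1a\big\|\big(e^{i(aT_1+bT_2)}-1\big)\phi\big\|+\frac{a^2}{6}\|T_1^3\phi\| .
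\tag{9}
$$

For integer $n$, the Baker–Campbell–Hausdorff formula gives $e^{i(aT_1+bT_2)}=Se^{i\chi}$, because the ordering phase equals $e^{-2\pi in}=1$. Here $S$ shifts the arguments of $\phi$ by $(a,b)$, and $\chi=n(aD_1\nu_1+bD_2\nu_2)$. The first norm in Eq. (9) is therefore at most $\|(S-1)\phi\|+\|(e^{i\chi}-1)\phi\|$.

On the support of $\phi$ we write $\nu_2=kb+\kappa$ with $|\kappa|\le\theta^2b$, and define

$$
\mu=\nu_1-\theta\nu_2,\qquad y=\frac{\theta(\nu_1+\nu_2)}{1+\theta}=ka+\theta\kappa+\frac{\theta\mu}{1+\theta}.
\tag{10}
$$

Then $\phi\propto e^{-\mu^2/\sigma^2}F(y)H(\kappa)$ with $F(y)=e^{-\delta^2y^2}$. At fixed $\mu$ and $\kappa$, a sum over $k$ is a Riemann sum in $y$ with step $a$, and it converges uniformly in its offset. As $\theta\to0$, the moments of $(\mu,y)$ thus tend to those of independent centered Gaussian variables with variances $\sigma^2/4$ and $1/(4\delta^2)$. The three contributions to Eq. (9) can now be estimated.

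First, $S$ leaves $\mu$ and $\kappa$ unchanged and replaces $y$ by $y+a$. The Cauchy–Schwarz inequality gives $\sum_k|F(y+a)-F(y)|^2\le a\|F'\|^2$, while $a\sum_kF(y)^2\to\|F\|^2$. Consequently,

$$
\limsup_{\theta\to0}\frac1a\|(S-1)\phi\|\le\frac{\|F'\|}{\|F\|}=\delta .
$$

Second, $\chi=n(aD_1\mu+4\pi k+4\pi\kappa/b)$. The term containing $k$ drops out of $e^{i\chi}$, so

$$
\frac1a\|(e^{i\chi}-1)\phi\|\le|n|D_1\|\mu\phi\|+\frac{4\pi|n|\theta}{b}\ \longrightarrow\ \frac{|n|D_1\sigma}{2}.
$$

Third, $\nu_1=y+\mu/(1+\theta)$, and $\hat t_1=-i[\partial_\mu+\theta(1+\theta)^{-1}\partial_y]$ does not act on $H$. Thus $T_1^3\phi$ equals $\phi$ times a cubic polynomial in $(\mu,y)$ whose coefficients stay bounded as $\theta\to0$. The last term of Eq. (9) is $O(a^2)$.

Together these estimates prove that, for every integer $n$,

$$
\boxed{\ \limsup_{\theta\to0}\tau_{1h}^{(n)}\le\delta+\tfrac12|n|D_1\sigma .\ }
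\tag{11}
$$

The parameters $\delta$ and $\sigma$ are independent and may both be arbitrarily small. Hence, **for any $N$ and any target width, one unchirped source of the form (6) reaches that width after each of $0,1,\dots,N$ spans.** The infimum of the heralded width is zero.

## III. Optimizing over all photon pair sources

The limit in Eq. (11) requires a very broadband heralding photon. We now determine the unavoidable cost of narrowing, with $\phi$ otherwise unrestricted.

### A. Lower bounds for unchirped sources

The other two minima found in Ref. [2] hold for every real $\phi$. Applying the uncertainty relation to $T_1$, and then to $T_1-T_2$, at $n$ and $-n$ gives

$$
\tau_1\ge\sqrt{|n|D_1},\qquad \tau_{1h,\Delta t}\ge\sqrt{|n|(D_1+D_2)} .
\tag{12}
$$

Here $\tau_{1h,\Delta t}$ is the standard deviation of $t_1-t_2$, which is the relevant width when the emission time is unknown. For one span of equal fibers these bounds are $\sqrt{2|\beta|L}$ and $2\sqrt{|\beta|L}$. Any gain therefore needs both the heralding time and the pump reference.

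The heralded width obeys a weaker constraint. Let $h_n$ be the differential entropy of $|\psi_n|^2$. For $n\neq0$, the amplitude $\psi_n$ is obtained from $\psi_{-n}$ by a Fourier transform, multiplication by phase factors, and rescaling of the axes by $2nD_1$ and $2nD_2$. A normalized function on $\mathbb R^2$ and its Fourier transform have densities whose entropies sum to at least $2\ln(\pi e)$ [15]. Thus

$$
h_n+h_{-n}\ge2\ln(\pi e)+\ln(4n^2D_1D_2).
$$

The map $(t_1,t_2)\mapsto(t_1-f(t_2),t_2)$ preserves area and hence entropy. Subadditivity and the Gaussian maximum of entropy at fixed variance then give $h_n\le\ln(2\pi e\,\tau_{1h}\tau_2)$. Since $h_n=h_{-n}$ for real $\phi$, we obtain

$$
\tau_{1h}\,\tau_2\ge|n|\sqrt{D_1D_2}.
\tag{13}
$$

The optimal source of Ref. [2] attains equality at $\tau_2=\sqrt{D_2}$. A narrower heralded photon requires a proportionally longer heralding photon.

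### B. Designing a source with optimal scaling

We next show that Eq. (13) is attainable up to a constant, however small $\tau_{1h}$ is. In this subsection we measure $t_j$ in units of $\sqrt{\pi D_j}$ and $\nu_j$ in the inverse units. The spectral phase becomes $n(\nu_1^2+\nu_2^2)/2\pi$, which is invariant under rotations.

We fix $N$, consider integers $|n|\le N$, and let $K$ be a large integer. Constants in $O(\cdot)$ may depend on $N$ but not on $K$. The source is a slightly tilted grid,

$$
\phi\propto A(\nu_1\cos\vartheta+\nu_2\sin\vartheta)\,B(\nu_2\cos\vartheta-\nu_1\sin\vartheta),
\tag{14}
$$

where $\tan\vartheta=1/(4R)$ and $R=(2N+1)K$. The rotated arrival times

$$
u=t_1\cos\vartheta+t_2\sin\vartheta,\qquad v=t_2\cos\vartheta-t_1\sin\vartheta
$$

are independent. Their amplitudes $A_n$ and $B_n$ are the propagated versions of $A$ and $B$.

Both factors are combs of the form $C(\nu)=\sum_kF_k\,g(\nu-2\pi k)$. Let $P(t)=\sum_kF_ke^{-2\pi ikt}$, and let $g_n$ be the propagated temporal amplitude of the single line $g$. Expanding the spectral phase around each line and using $e^{2\pi ink^2}=1$, we find two exact expressions:

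$$
C_n(t)=\sum_kF_ke^{-2\pi ikt}g_n(t-2nk),
\tag{15}
$$

$$
C_n(t)=\frac1{\sqrt{2\pi}}\int d\kappa\,g(\kappa)\,e^{in\kappa^2/2\pi-i\kappa t}\,P(t-n\kappa/\pi).
\tag{16}
$$

To specify the combs, we fix a nonzero smooth even function $p\ge0$, supported in $[-1,1]$, whose transform $\hat p(\omega)=\int p(x)e^{i\omega x}dx$ is nonnegative. The convolution of an even nonnegative bump with itself is an example.

For $B$ we take $F_k=\hat p(2\pi k/M)$ and $g(\kappa)=p(M\kappa)$, with $M=16(N+1)R$. Poisson summation gives $P(t)=M\sum_jp(M(t-j))$. By Eq. (16), $B_n$ vanishes farther than $(1+|n|/\pi)/M$ from the integers. Therefore, with probability one,

$$
\mathrm{dist}(v,\mathbb Z)\le\frac1{16R}.
\tag{17}
$$

The lines of $B$ are disjoint, so its rms duration at the source is $M\|p'\|/\|p\|$ and its rms bandwidth is $O(M)$. It follows that $\langle v^2\rangle=O(K^2)$.

For $A$ we take $F_k=p(k/K)$ and $g_0(t)=p(t/K)$. Then $g(\kappa)\propto\hat p(K\kappa)\ge0$, so the full wavefunction is nonnegative. At the source $A_0(t)=p(t/K)P(t)$. For any function $Y$ of period one,

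$$
\|hY\|^2=\int_0^1dt\,|Y(t)|^2\sum_j|h(t+j)|^2 .
\tag{18}
$$

Combining this with Parseval's identity and Riemann sums shows that $\|A_0\|$ is of exact order $K$. In the same way $\|A_0'\|=O(K^2)$, so the rms bandwidth of $A$ is $O(K)$.

The variable $u$ is concentrated near the integers. Indeed, $\mathrm{dist}(u,\mathbb Z)\le|e^{2\pi iu}-1|/4$, and $e^{2\pi i(\hat t+n\nu/\pi)}=e^{2\pi i\hat t}e^{2in\nu}$. Hence

$$
4\|A_0\|\,\langle\mathrm{dist}(u,\mathbb Z)^2\rangle^{1/2}\le\|(e^{2\pi it}-1)A_0\|+\|A_0(\cdot-2n)-A_0\| .
$$

In the first term, the Fourier coefficients of $P$ are replaced by $O(K)$ differences of size $O(1/K)$. In the second, the envelope is replaced by a function of size $O(1/K)$ supported on a length $O(K)$. By Eq. (18) both terms are $O(1)$, so

$$
\langle\mathrm{dist}(u,\mathbb Z)^2\rangle=O(K^{-2}).
\tag{19}
$$

We also need the tail of $u$. Write $g_n(t)=q(t/K)$, where $q=e^{-i\eta\partial_x^2}p$ and $\eta=n/(2\pi K^2)$. Taylor's formula reads

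$$
q=p-i\eta p''-\int_0^\eta d\eta'\,(\eta-\eta')\,e^{-i\eta'\partial_x^2}p^{(4)} .
$$

The first two terms vanish for $|x|>1$. Moreover, $\|xe^{-i\eta'\partial_x^2}p^{(4)}\|\le\|xp^{(4)}\|+2|\eta'|\|p^{(5)}\|$. We conclude that

$$
\|t\,g_n\|_{L^2(|t|>K)}=K^{3/2}\,O(\eta^2)=O(K^{-5/2}).
$$

If $|t|>R$ and $|k|\le K$, then $|t-2nk|>K$ and $|t|\le(2N+1)|t-2nk|$. We apply the triangle inequality to the $O(K)$ terms of Eq. (15) and divide by $\|A_0\|$. This gives

$$
\langle u^2\,\mathbf 1_{|u|>R}\rangle=O(K^{-5}).
\tag{20}
$$

The heralding time can now be read like a vernier scale. We have

$$
\frac{4R\,t_2}{\cos\vartheta}=u+4Rv .
$$

Let $z\in[-2R,2R)$ be this number reduced modulo $4R$, and let $\tilde u$ be the integer nearest to $z$.

If $|u|\le R$, Eq. (17) implies $|z-u|\le1/4$. When $\mathrm{dist}(u,\mathbb Z)<1/4$, the number $\tilde u$ is then the integer nearest to $u$. Otherwise $|\tilde u-u|\le3/4$. In both cases $|\tilde u-u|\le3\,\mathrm{dist}(u,\mathbb Z)$. If instead $|u|>R$, we use $|\tilde u|\le3R$ to get $|\tilde u-u|\le4|u|$.

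Since $t_1=(u-t_2\sin\vartheta)/\cos\vartheta$, the predictor $f(t_2)=(\tilde u-t_2\sin\vartheta)/\cos\vartheta$ gives

$$
\tau_{1h}^2\cos^2\vartheta\le9\langle\mathrm{dist}(u,\mathbb Z)^2\rangle+16\langle u^2\mathbf 1_{|u|>R}\rangle=O(K^{-2}).
$$

In addition, $\tau_2^2\le\langle u^2\rangle+\langle v^2\rangle=O(K^2)$. Restoring the units, we have shown that for all sufficiently large $K$ and all $|n|\le N$,

$$
\tau_{1h}^{(n)}\le\frac{C_N\sqrt{D_1}}{K},\qquad \tau_2^{(n)}\le C_NK\sqrt{D_2}.
\tag{21}
$$

Let $\tau_{1h}^{\rm opt}(W)$ be the infimum of the heralded width after one span, over all unchirped sources with $\tau_2\le W$. Equations (13) and (21) provide an absolute constant $C$ such that, for $W\ge C\sqrt{D_2}$,

$$
\boxed{\ \frac{\sqrt{D_1D_2}}{W}\le\tau_{1h}^{\rm opt}(W)\le C\,\frac{\sqrt{D_1D_2}}{W}.\ }
\tag{22}
$$

For equal fibers the optimum is thus of exact order $2|\beta|L/W$.

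Perfect timing resolution is not needed. Doubling $M$ leaves room in Eq. (17) for an error of $1/(40R)$ in the recorded $t_2$, and this error changes $t_2\sin\vartheta$ by only $O(K^{-2})$. Equation (21) therefore survives a heralding window $\Delta T$ of order $\sqrt{D_2}/K$.

### C. Optimization over a range of lengths

Both sources rely on a resonance. It is natural to ask whether some other state, possibly chirped, performs equally well at every length in an interval. We replace $n$ by a continuous parameter $s\in[0,1]$ and measure the size of the source by

$$
\Lambda^2=\sum_j\Big(\frac{\mathrm{Var}\,\hat t_j}{D_j}+D_j\,\mathrm{Var}\,\nu_j\Big).
\tag{23}
$$

The grid source has $\Lambda=O(K)$, so it reaches $\tau_{1h}=O(\sqrt{D_1}/\Lambda)$ at each of its $N+1$ resonant lengths. This order is optimal even among chirped sources, since $T_1-f(T_2)$ is conjugate to $\nu_1$ and hence $\tau_{1h}\ge\sqrt{D_1}/(2\Lambda)$.

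For an interval we use a theorem of Carbery, Iliopoulou and Wang [16]. Let $\Sigma\subset\mathbb R^3$ be a compact, strictly convex $C^2$ surface patch with nonvanishing Gaussian curvature. For each $\zeta>0$ there is a constant $C_\zeta$ such that, for all $r\ge1$, $G\in L^2(\Sigma)$ and weights $w\ge0$,

$$
\int_{|X|\le r}\Big|\int_\Sigma G(\xi)e^{i\xi\cdot X}d\Sigma\Big|^2w(X)\,dX\le C_\zeta r^\zeta\sup_{\mathcal T}\Big(\int_{\mathcal T}w^2\Big)^{1/2}\|G\|^2 .
\tag{24}
$$

The supremum runs over all tubes of dimensions $\sqrt r\times\sqrt r\times r$.

We now measure $t_j$ in units of $\sqrt{D_j}$. We also set the mean times and frequencies to zero, which only translates the arrival time distribution. Let $\mathcal E_\varepsilon$ be the set of $s\in[0,1]$ for which $\tau_{1h}\le\varepsilon$. Let $f_s$ be the conditional mean of $t_1$, put $Q=4\Lambda$, and define

$$
\Omega_s=\{t\in\mathbb R^2:\ |t_1-f_s(t_2)|\le2\varepsilon,\ |t|\le Q\}.
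$$

Since $\langle|t|^2\rangle\le2\Lambda^2$, Chebyshev's inequality shows that $\Omega_s$ has probability at least $1-\frac14-\frac18=\frac58$ when $s\in\mathcal E_\varepsilon$.

Removing the frequencies with $|\nu|>Q$ changes the state by at most $1/4$ in norm. The truncated amplitude $\tilde\psi_s$ thus has norm at least $\sqrt{5/8}-1/4>1/2$ on $\Omega_s$, and

$$
\frac{|\mathcal E_\varepsilon|}{4}\le\int_{\mathcal E_\varepsilon}ds\int_{\Omega_s}dt\,|\tilde\psi_s(t)|^2 .
\tag{25}
$$

We substitute $\nu=Q\xi$ and $X=(Qt_1,Qt_2,Q^2s)$. Then

$$
\tilde\psi_s(t)=\frac{Q}{2\pi}\int_{|\xi|\le1}d\xi\;Q\phi(Q\xi)\,e^{i(-\xi_1X_1-\xi_2X_2+|\xi|^2X_3/2)},
$$

and $Q\phi(Q\xi)$ has norm at most one. This is an integral over a fixed patch of a paraboloid, on which the surface measure is comparable to $d\xi$.

Let $w$ be the indicator function of the rescaled integration region in Eq. (25). This region lies in the ball of radius $r=2Q^2$. Every line parallel to the $X_1$ axis meets it in a length of at most $4\varepsilon Q$. The projection of any tube along that axis has area $O(r^{3/2})=O(Q^3)$. Therefore $\int_{\mathcal T}w^2=O(\varepsilon Q^4)$.

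Because $dt\,ds=Q^{-4}dX$, Eq. (24) bounds the right side of Eq. (25) by a constant times $Q^{-2}Q^{2\zeta}(\varepsilon Q^4)^{1/2}$. After renaming $\zeta$ and the constant, we obtain for every source and every $\zeta>0$

$$
\boxed{\ \big|\{s\in[0,1]:\ \tau_{1h}^{(s)}\le\varepsilon\sqrt{D_1}\}\big|\le C_\zeta\,\Lambda^{\zeta}\sqrt\varepsilon .\ }
\tag{26}
$$

In particular, for every $\gamma>0$, the fraction of lengths with $\tau_{1h}\le\Lambda^{-\gamma}\sqrt{D_1}$ tends to zero as $\Lambda\to\infty$, uniformly over all sources. The sign of the dispersion enters through the convexity of $\Sigma$. For opposite signs the surface is a saddle, and ordinary nonlocal cancellation [4] works at all lengths.

## IV. Discussion

A natural setting for these results is a network that switches one source between routes made of identical spans. For the 10 km fibers of Ref. [2], $D_1=D_2\approx230\ \mathrm{ps}^2$. The unchirped Gaussian minimum after one span is then $15.2$ ps. By Eq. (4), no fixed chirp brings a Gaussian source below $10.7$ ps on routes of 10, 20 and 30 km together. Neither limit applies to the source (6), whose comb spacing for small $\theta$ is $b/2\pi\approx37$ GHz. The receivers only need to evaluate $f(t_2)$ on their time stamps.

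The gain has practical costs. For a single known length, ordinary dispersion compensation is simpler. The filter in Eq. (6) acts only on the heralding photon, so it leaves the heralding efficiency intact, but it reduces the pair rate by a factor of order $\theta^2$. A heralding window $\Delta T$ adds at most $\Delta T/(2\theta)$ to the bound (9), so this source needs much faster detectors than those used in Ref. [2]. The grid source (14) has milder timing requirements, but we have not expressed it as a product of pump, phase-matching and filter functions. As in Ref. [2], higher-order dispersion is neglected.

Two mathematical questions remain open. We have not determined the best constant in Eq. (22). We also do not know whether the factor $\Lambda^\zeta$ in Eq. (26) can be removed, which would exclude even slowly growing narrowing over an interval.

In summary, the minimum $\sqrt{2|\beta|L}$ holds for the unheralded width of every unchirped source, but not for the heralded width. A comb filter makes the latter arbitrarily small after any prescribed number of spans at once, whereas every Gaussian source fails at one of three lengths. The optimal unchirped source achieves a heralded width of order $2|\beta|L/W$ with a heralding photon of duration $W$. For any source, such power-law narrowing is confined to a vanishing fraction of fiber lengths.
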